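\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{stmaryrd}
\usepackage{cmll}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\muMALL}{\mu\mathsf{MALL}}
\newcommand{\muHLL}{\mu\mathsf{HLL}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\ax}{\mathsf{ax}}
\newcommand{\der}{\mathsf{der}}
\newcommand{\wk}{\mathsf{wk}}
\newcommand{\ctr}{\mathsf{ctr}}
\newcommand{\prom}{\mathsf{prom}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\dir}{\operatorname{dir}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
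\newcommand{\npt}{\mathbf{n}}
\newcommand{\br}{\mathfrak{b}}
\newcommand{\Ext}{\mathfrak{E}}
\newcommand{\Obs}{\mathfrak{O}}
\newcommand{\Nor}{\mathfrak{N}}
\newcommand{\irule}[3]{\dfrac{#2}{#3}\,{\scriptstyle #1}}

\title[Every strategy makes progress]{Every strategy makes progress: strong normalisation for ill-founded higher-order linear logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a strong form of cut elimination for ill-founded proofs in full higher-order linear logic, with least and greatest fixed points at all types. In a progressing derivation, cuts may be reduced anywhere, in any order, and for any ordinal number of steps. Permutations of two cuts aside, only finitely many steps occur below any given height, and every limit is again progressing. In particular, every fair strategy converges to a cut-free progressing derivation.

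For $\muMALL$ we also give a condition on derivations that is necessary and sufficient for all fair strategies to succeed. It is strictly weaker than external progressivity. Both results come from an analysis of infinite experiments, and the first uses reducibility candidates that are sets of labels rather than sets of proofs.
\end{abstract}

\maketitle

\section{Introduction}

Gentzen's cut elimination argument is an induction on the size of cut formulas and the height of proofs. Higher-order quantifiers defeat the first measure, because an instance of a formula can be larger than the formula itself. This was the difficulty in Takeuti's conjecture \cite{Takeuti}, which was overcome by Takahashi and Prawitz \cite{Takahashi,Prawitz} and, in the form of a normalisation theorem, by Girard \cite{Girard72}.

Ill-founded proofs defeat the second measure. They treat induction and coinduction by allowing infinite branches, subject to a \emph{progressivity} condition: along each branch some greatest fixed point must be regenerated infinitely often \cite{NW}. Cut elimination then becomes an infinite process. One has to show that the process converges and, what is usually harder, that its limit is progressing.

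Curzi and Leigh \cite{CL} recently approached this problem through reducibility candidates, for propositional multiplicative-additive linear logic with fixed points, $\muMALL$. Their main theorem says that every progressing derivation is \emph{$\omega$-normalisable}: some reduction sequence of length at most $\omega$ converges to a cut-free progressing derivation. They also show that a weaker hypothesis, \emph{external progressivity}, suffices, by means of a strategy that always works on the bottommost cuts.

The present article strengthens these results in three ways.
\begin{enumerate}[(i)]
\item \emph{The logic.} We work in $\muHLL$, linear logic with exponentials, impredicative quantifiers of all finite types, and arbitrarily interleaved positive fixed points of all relational types.
\item \emph{The strategy.} We treat all reduction sequences, of all ordinal lengths, with no fairness assumption and no restriction on the position of the steps. Starting from a progressing derivation, every derivation reached is progressing, and only finitely many steps other than permutations of two cuts occur below any given height (Theorem~\ref{thm:main}). Permutations are reversible, so this exception cannot be removed. Cut elimination by any fair strategy follows (Corollary~\ref{cor:main}).
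\item \emph{The hypothesis.} For derivations without axioms and exponentials, which include all those of \cite{CL}, we characterise those on which every fair strategy succeeds (Theorem~\ref{thm:exact}). The resulting class lies strictly between the externally progressing and the $\omega$-normalisable derivations (Proposition~\ref{prop:compare}).
\end{enumerate}

The method is as follows. A path in a reduct of $d$ determines a finite labelling of that reduct, called an \emph{experiment}, which is locally consistent except at one node. Experiments can be pulled back along reduction steps. If reduction stalls, or produces a bad branch, we obtain infinitely many experiments on $d$ whose defects lie at distinct nodes, and compactness gives one with no defect. A soundness theorem then shows that $d$ is not progressing. That theorem mentions neither reduction nor strategies, and it is the only place where quantifiers and fixed points are interpreted.

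\subsection*{Related work}
Fortier and Santocanale \cite{FS} proved cut elimination for the additive fragment. Baelde, Doumane and Saurin \cite{BDS} proved that fair multicut reduction of a progressing $\muMALL$ derivation converges to a cut-free progressing derivation. This was extended to propositional linear, intuitionistic and classical logic by Saurin \cite{Saurin}, to further modalities by Bauer and Saurin \cite{BS}, and to derivations validated by bouncing threads in \cite{BDKS}. These theorems concern propositional logics and the reduction of bottommost multicuts. Cerda and Saurin \cite{CS} prove compression for transfinite cut reduction, a property independent of progressivity. Convergence of all reductions has been shown by Berardi et al.\ \cite{BLKO} for an infinitary $\lambda$-calculus with a trace condition.

External progressivity originates in work of Afshari and Leigh on higher-order intuitionistic arithmetic. According to the account in \cite{CL}, that work requires a restriction on the fixed points. Curzi and Leigh indicate that their own method should extend to higher-order logics, and leave the development to future work. We know of no earlier proof of (i), of (ii) even for $\muMALL$, or of (iii).

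Several ingredients are borrowed. The idea of refuting a failed reduction by a truth semantics on the part of the proof that it explores is from \cite{BDS}, and internally closed sets \cite{CL} are a static description of that part. Experiments are due to Girard \cite{Girard87}. They are used to study strong normalisation of finite proofs in \cite{dCT}, and the relational semantics of ill-founded proofs is studied in \cite{EJS}. Letting quantifiers range over all sets between two fixed bounds is the device of \cite{Takahashi,Prawitz,Girard72}, and the descent on ordinal approximants is standard \cite{NW}. The encoding of the exponentials and the simulation of their reduction follow \cite{BM,Saurin}.

\subsection*{Outline of the paper}
Section~\ref{sec:system} presents $\muHLL$ and its cut reduction. Section~\ref{sec:experiments} introduces experiments and pulls them back along reduction sequences. Section~\ref{sec:candidates} defines the candidates and proves soundness. Strong normalisation is proved in Section~\ref{sec:sn}, and the exact criterion in Section~\ref{sec:exact}.

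\subsection*{Conventions on sequences and trees}
Nodes of trees are words in $\{0,1\}^{<\omega}$, ordered by the prefix relation $\le$. The root is the empty word $\langle\rangle$, the \emph{depth} of a node is its length, and $u$ is \emph{below} $v$ if $u\le v$. The \emph{cone} at $u$ is the set of nodes $v\geq u$. Branches are infinite. For sets of words we write $AB$, $A^*$ and $A^\omega$ for concatenation, finite iteration and infinite iteration. A sequence of labelled trees tends to $T$ if, for each $k$, its members eventually agree with $T$ up to depth $k$.

\section{Ill-founded higher-order linear logic}\label{sec:system}

\subsection{Formulas}

We use relational types, as in \cite{Takeuti}.

\begin{defn}[Formulas]
\emph{Types} are given by $\tau::=\iota\mid(\tau_1,\dots,\tau_n)$ with $n\ge0$, so that $()$ is the type of propositions. There are infinitely many variables of each type. \emph{Terms} of type $\iota$ are first-order terms over a fixed signature. Terms of type $(\tau_1,\dots,\tau_n)$ are abstractions $\lambda\vec x\,\phi$ with $x_i$ of type $\tau_i$. \emph{Formulas} are the well-typed expressions generated by
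\begin{align*}
\phi,\psi::={}&X\vec t\mid X^\perp\vec t\mid\unit\mid\bot\mid\top\mid\zero\mid\phi\otimes\psi\mid\phi\parr\psi\mid\phi\oplus\psi\mid\phi\with\psi\\
&\mid\oc\phi\mid\wn\phi\mid\forall x\,\phi\mid\exists x\,\phi\mid(\mu X\lambda\vec x\,\phi)\,\vec t\mid(\nu X\lambda\vec x\,\phi)\,\vec t .
\end{align*}
The first two forms are \emph{literals}, and the terms $\vec t$ are \emph{arguments}. In a \emph{fixed point term} $\kappa X\lambda\vec x\,\phi$, with $\kappa\in\{\mu,\nu\}$, the variable $X$ must be \emph{positive} in $\phi$. This means that every free occurrence of $X$ is the head of a literal $X\vec s$ and does not lie inside an argument.
\end{defn}

Variables and fixed point terms are identified with their $\eta$-expansions. Negation is the usual De Morgan involution. It leaves arguments untouched, and sends $(\mu X\lambda\vec x\,\phi)\vec t$ to $(\nu X\lambda\vec x\,\phi^\perp[X^\perp/X])\vec t$. Substitution is hereditary: substituting $\lambda\vec x\,\psi$ for the head of $X\vec t$ or $X^\perp\vec t$ gives $\psi[\vec t/\vec x]$ or its negation. It is well defined by induction on types, and it commutes with negation.

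\begin{defn}[Components]
For a binary connective $\star$, the \emph{$i$-component} of $\phi_0\star\phi_1$ is $\phi_i$. The $0$-component of $\oc\phi$ and of $\wn\phi$ is $\phi$. The $0$-components of $\forall x\,\phi$ and $\exists x\,\phi$ are the instances $\phi[t/x]$. For $K=\kappa X\lambda\vec x\,\phi$, the $0$-component of $K\vec t$ is its unfolding $\phi[\vec t/\vec x][K/X]$.
\end{defn}

\subsection{Derivations}

A \emph{sequent} is a finite multiset of formulas, whose members are treated as distinguishable \emph{occurrences}. A \emph{derivation} is a possibly infinite tree built from the rules of Figure~\ref{fig:rules}, taken up to renaming of eigenvariables. The term $t$ in the rule $\exists$ is its \emph{witness}.

\begin{figure}[t]
\begin{gather*}
\irule{\ax}{}{\phi,\phi^\perp}\qquad
\irule{\cut}{\Gamma,\phi\quad\Delta,\phi^\perp}{\Gamma,\Delta}\qquad
\irule{\unit}{}{\unit}\qquad
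\irule{\bot}{\Gamma}{\Gamma,\bot}\qquad
\irule{\top}{}{\Gamma,\top}\\[1ex]
\irule{\otimes}{\Gamma,\phi_0\quad\Delta,\phi_1}{\Gamma,\Delta,\phi_0\otimes\phi_1}\quad
\irule{\parr}{\Gamma,\phi_0,\phi_1}{\Gamma,\phi_0\parr\phi_1}\quad
\irule{\oplus^i}{\Gamma,\phi_i}{\Gamma,\phi_0\oplus\phi_1}\quad
\irule{\with}{\Gamma,\phi_0\quad\Gamma,\phi_1}{\Gamma,\phi_0\with\phi_1}\\[1ex]
\irule{\forall}{\Gamma,\phi[y/x]}{\Gamma,\forall x\,\phi}\qquad
\irule{\exists}{\Gamma,\phi[t/x]}{\Gamma,\exists x\,\phi}\qquad
\irule{\kappa}{\Gamma,\phi[\vec t/\vec x][K/X]}{\Gamma,K\vec t}\\[1ex]
\irule{\der}{\Gamma,\phi}{\Gamma,\wn\phi}\qquad
\irule{\wk}{\Gamma}{\Gamma,\wn\phi}\qquad
\irule{\ctr}{\Gamma,\wn\phi,\wn\phi}{\Gamma,\wn\phi}\qquad
\irule{\prom}{\wn\Gamma,\phi}{\wn\Gamma,\oc\phi}
\end{gather*}
\caption{The rules of $\muHLL$. Here $K=\kappa X\lambda\vec x\,\phi$, and $y$ is not free in the conclusion of $\forall$.}
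\label{fig:rules}
\end{figure}

Rules other than $\ax$ and $\cut$ are called \emph{logical}, and so are the nodes that carry them. Principal, minor and context formulas are as usual. The \emph{ancestors} of a principal formula are the minor formulas, and those of a context formula are its copies in the premises. Except in $\ctr$, a minor formula is an $i$-component of the principal formula, and $i$ is its \emph{index}.

The system $\muMALL$ of \cite{CL} is the fragment with closed propositional formulas and without quantifiers, exponentials or axioms.

\subsection{Traces and progressivity}

A \emph{trace} is an infinite sequence of occurrences, each an ancestor of the previous one. Its \emph{principal nodes} are the nodes at which it is principal. Its \emph{address} is the finite or infinite word formed by the indices of the minor formulas that it enters, contractions being ignored.

In the presence of quantifiers, a fixed point that is regenerated through its bound variable must be distinguished from one that merely reappears in a witness. Addresses make this distinction.

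\begin{defn}[Loops]
For $X$ positive in $\chi$, the set $A_X(\chi)$ of words leading to $X$ is defined by recursion. We put $A_X(X\vec t)=\{\langle\rangle\}$, and $A_X(\chi)=\emptyset$ for all other literals and for constants. Further,
\begin{align*}
A_X(\phi_0\star\phi_1)&=0A_X(\phi_0)\cup1A_X(\phi_1),\\
A_X(Q\,\phi)&=0A_X(\phi)\qquad\text{for }Q\in\{\oc,\wn,\forall y,\exists y\},\\
A_X((\kappa Y\lambda\vec y\,\phi)\vec t)&=(0A_Y(\phi))^*\,0A_X(\phi).
\end{align*}
The set of \emph{loops} of $K=\kappa X\lambda\vec x\,\phi$ is $L(K)=0A_X(\phi)$.
\end{defn}

\begin{defn}[Progressing derivations]
A trace is \emph{good} if some tail of it starts at a formula $N\vec t$, where $N$ is a $\nu$-term, and has its address in $L(N)^\omega$. A derivation is \emph{progressing} if each of its branches carries a good trace.
\end{defn}

For $\muMALL$ this is the standard condition, used in \cite{BDS,CL}. Indeed, a trace then moves through the syntax tree of its first formula, jumping back from variables to their binders. It is good exactly when the outermost binder to which it jumps infinitely often is a $\nu$.

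\begin{exmp}
The propositional condition is often phrased by asking for a $\nu$-formula that recurs and is a subformula of almost all formulas of the trace. That phrasing is inconsistent at second order. Let $N=\nu X\,\exists Y((Y\otimes Y^\perp)\with X)$. Then $N^\perp$ has a finite derivation. Taking $N$ itself as the witness gives a circular derivation of $N$ in which every branch has a trace of the kind just described, and a cut yields the empty sequent. The derivation of $N$ is not progressing in our sense: the only loop of $N$ is $001$, whereas the branch that always enters the witness reads $0^\omega$.
\end{exmp}

\begin{lem}\label{lem:loops}
Let $X$ be positive in $\chi$.
\begin{enumerate}
\item If $y\ne X$ and $X$ is not free in $s$, then $A_X(\chi[s/y])=A_X(\chi)$. Hence substitution does not change the loops of a fixed point term.
\item If $\langle\rangle\in A_X(\chi)$, then $\chi$ is a literal $X\vec t$.
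\item If $iw\in A_X(\chi)$, then, up to renaming $X$, every $i$-component of $\chi[s/X]$ has the form $\chi'[s/X]$ with $X$ positive in $\chi'$ and $w\in A_X(\chi')$.
\end{enumerate}
\end{lem}
\begin{proof}
Point 1 is proved by induction on $\chi$, for all positive variables at once. A literal with head $y$ does not contain $X$, so neither does its instance. Point 2 is immediate.

In point 3, $\chi$ is neither a literal nor a constant, and we take for $\chi'$ the corresponding component of $\chi$. For a quantifier, rename $X$ so that it is not free in the witness and use point 1. For $\chi=(\kappa Y\lambda\vec y\,\phi)\vec t$, an induction on $\phi$ using point 1 gives $A_X(\chi')=A_X(\phi)\cup A_Y(\phi)A_X(\chi)$. This is the set of $w$ with $0w\in A_X(\chi)$. The other cases are immediate.
\end{proof}

Thus a trace that starts at $N\vec t$ and reads a loop of $N$ arrives at a formula $N\vec s$. It follows that tails of good traces are good, and that subderivations of progressing derivations are progressing.

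\subsection{Cut reduction}

We write $\rr(d_0,\dots,d_k)$ for a derivation with last rule $\rr$, disregarding the order of the premises of a cut.

\begin{defn}[Steps]
The \emph{critical} steps are the following. Except in the first, both cut formulas are principal.
\begin{align*}
\cut(d,\ax)&\red d\\
\cut(\unit,\bot(d))&\red d\\
\cut({\otimes}(d_0,d_1),{\parr}(d))&\red\cut(d_1,\cut(d_0,d))\\
\cut(\oplus^i(d),{\with}(d_0,d_1))&\red\cut(d,d_i)\\
\cut(\mu(d),\nu(d'))&\red\cut(d,d')\\
\cut(\exists_t(d),\forall_y(d'))&\red\cut(d,d'[t/y])\\
\cut(\prom(d),\der(d'))&\red\cut(d,d')\\
\cut(\prom(d),\wk(d'))&\red\wk^*(d')\\
\cut(\prom(d),\ctr(d'))&\red\ctr^*(\cut(\prom(d),\cut(\prom(d),d')))
\end{align*}
Here $\wk^*$ and $\ctr^*$ act on each context formula of the promotion. When the cut formula lies in the context of $\rr$, there is a \emph{commuting} step
\[
\cut(\rr(d_0,\dots,d_k),d)\red\rr(d_0',\dots,d_k'),
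\]
where $d'_j=\cut(d_j,d)$ if the cut formula passes to $d_j$, and $d'_j=d_j$ otherwise. So $d$ is duplicated if $\rr={\with}$ and erased if $\rr=\top$. If $\rr=\prom$, then $d$ must end in a promotion of the dual cut formula.

A commuting step with $\rr=\cut$ is a \emph{permutation}. All other steps are \emph{proper}. A step may be applied at any node, and its \emph{depth} is the depth of that node. Its \emph{level} is the number of nodes strictly below that node which are not cuts.
\end{defn}

To fix the order of the rules in $\wk^*$ and $\ctr^*$, each promotion comes with an ordering of its context. When a promotion is commuted, the incoming context takes the place of the cut formula in this ordering.

We use the usual strongly convergent sequences of infinitary rewriting \cite{KKSV}.

\begin{defn}[Reduction sequences]
A \emph{reduction sequence} is a family $(d_\alpha)_{\alpha<\lambda}$, with a step $d_\alpha\red d_{\alpha+1}$ whenever $\alpha+1<\lambda$, that satisfies the following for each limit ordinal $\beta<\lambda$: as $\alpha\to\beta$, the depth of the steps tends to infinity and $d_\alpha$ tends to $d_\beta$.

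The sequence \emph{converges} if it has a last member, or if the depth of its steps tends to infinity as $\alpha\to\lambda$. In either case it has a limit.
\end{defn}

\begin{defn}[Clusters and fairness]
The \emph{cluster} of a node $u$ is the set of $v\ge u$ such that all nodes from $u$ to $v$ inclusive are cuts. A cut is \emph{bottommost} if there is no cut strictly below it. A reduction sequence of length at most $\omega$ is \emph{fair} if, whenever $u$ is a bottommost cut of $d_n$ with a finite cluster, some step from stage $n$ on is a proper step in the cluster of $u$.
\end{defn}

This is the analogue of fairness in \cite{CL}, where each bottommost multicut must eventually be expanded or reduced. In a progressing derivation all clusters are finite, by K\"onig's lemma.

\begin{rem}\label{rem:size}
Let the cluster of $u$ be finite. A permutation in the cluster preserves its size, and a proper commuting step in it makes it smaller. A step that is neither in the cluster nor below $u$ leaves it unchanged.
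\end{rem}

\begin{lem}\label{lem:fair}
\begin{enumerate}
\item From every derivation there is a fair sequence of proper steps.
\item Suppose that, in a reduction sequence of length at most $\omega$, no node is a bottommost cut at all sufficiently late stages. Then the sequence converges to a cut-free derivation.
\end{enumerate}
\end{lem}
\begin{proof}
A finite non-empty cluster contains a cut neither of whose premises is a cut. If a premise is an axiom, or both cut formulas are principal, a critical step applies. Otherwise a cut formula lies in the context of a logical rule, and this rule can be commuted unless it is a promotion. In that case the dual cut formula has the form $\oc\phi$. It is either principal in a promotion or in the context of a rule that is not a promotion, and again a commuting step applies.

Now run through a list of all words in which each word recurs infinitely often. At the turn of $u$, if $u$ is a bottommost cut with a finite cluster, make a proper step in that cluster. This gives point 1.

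For point 2, call a node \emph{settled} if neither it nor any node below it is a cut. Settled nodes are never changed. Once all nodes of depth less than $k$ are settled, each of the finitely many nodes of depth $k$ remains a bottommost cut until it is settled. By induction, all nodes of any given depth are eventually settled.
\end{proof}

\section{Experiments and origins}\label{sec:experiments}

In this section and the next, all formulas and derivations are exponential-free.

\subsection{Experiments}

\begin{defn}[Points]
A \emph{point} is a function $p\colon\{0,1\}^{<\omega}\to\{-,0,+\}\times\{0,1\}$. The two entries of $p(\langle\rangle)$ are the \emph{sign} of $p$ and its \emph{direction} $\dir p$. According to its sign, $p$ is \emph{negative}, \emph{neutral} or \emph{positive}. We define points $p_0,p_1$ by $p_i(w)=p(iw)$. The \emph{dual} $p^\perp$ is obtained by exchanging $-$ and $+$ everywhere. The constant point with value $(-,0)$ is written $\npt$.
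\end{defn}

Any choice of a sign, a direction and two points $p_0,p_1$ determines a point. Informally, a neutral point labels a formula that is consumed by cut reduction. A negative point labels a formula left to an observer who follows a branch of the reduct. A positive point marks a part of the derivation that is never examined.

\begin{defn}[Experiments]
An \emph{experiment} on $d$ consists of a subtree of \emph{visited} nodes and a point, its \emph{label}, for each occurrence at a visited node. A visited node is \emph{dead} if one of its labels is positive, and \emph{live} otherwise. The labels at the root must be negative, and dead nodes have no visited premises. Each live node $u$ must satisfy the following.
\begin{enumerate}[(E1)]
\item All premises of $u$ are visited, except that for a rule $\with$ with principal label $p$ only the premise $\dir p$ is visited. Context formulas keep their labels.
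\item The two cut formulas of a cut have dual labels, and so do the two formulas of an axiom.
\item If $u$ is logical with principal label $p$, then a visited minor formula of index $i$ has label $p_i$. If the rule is $\oplus^i$, then $\dir p=i$.
\item If $u$ is logical and its principal label is negative, then $u$ has exactly one live premise, and the minor formulas of that premise have negative labels.
\end{enumerate}
A node as in (E4) is an \emph{output}. An experiment \emph{progresses} if there is a good trace all of whose principal nodes are outputs.

An experiment \emph{with hole $h$} is defined in the same way, except that the node $h$ has no visited premises, is exempt from (E1)--(E4), and does not count as an output. The hole need not be visited.
\end{defn}

Given (E1) and (E3), condition (E4) depends only on the rule and its principal label. Note also that the conditions do not mention the formulas, so substitution does not affect experiments.

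\begin{lem}[Probes]\label{lem:probe}
For each node $h$ of $d$ there is a finite experiment with hole $h$ whose outputs are the logical nodes strictly below $h$.
\end{lem}
\begin{proof}
Label all occurrences at $h$ by $\npt$ and work down to the root, keeping all labels on the path negative. Context formulas that do not pass to the premise on the path get $\npt$. At a logical rule, give the principal formula a negative point $p$ whose direction agrees with the rule and the path, and such that $p_i$ is the label of the minor formula of index $i$ on the path. At a rule $\otimes$, the other minor formula gets $\npt^\perp$. At a cut, the other cut formula gets the dual of the label on the path. All visited nodes off the path are then dead.
\end{proof}

\begin{lem}[Compactness]\label{lem:compact}
Let $(e_k)_{k\in\omega}$ be experiments on $d$ with pairwise distinct holes, all of whose outputs lie in a set $O$. Then $d$ has an experiment without a hole whose outputs lie in $O$.
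\end{lem}
\begin{proof}
Points form a compact metrisable space, on which sign and direction are continuous. The state of a node is either `unvisited' or a tuple of points of fixed length. So the assignments of states to all nodes also form a compact metrisable space. The requirements at a node $u$, including that $u$ is not an output if $u\notin O$, define a closed subset. They hold in all the $e_k$ but at most one. Hence they hold in the limit of any convergent subsequence.
\end{proof}

\subsection{Origins}

Two nodes are \emph{separated} if they lie above different premises of a rule $\with$. They are \emph{compatible} if they are distinct and not separated. For logical nodes $u<v$, write $u\prec_i v$ if the principal formula of $v$ is reached from the minor formula of index $i$ of $u$ by passing through contexts only. The principal nodes of a trace with infinite address $i_0i_1\cdots$ form a chain $u_0\prec_{i_0}u_1\prec_{i_1}\cdots$, and every such chain arises from a trace.

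\begin{defn}[Tracking]
A \emph{tracking} of $d'$ in $d$ is a map $o$ from the nodes of $d'$ to the nodes of $d$ with the following properties. We call $o(u)$ the \emph{origin} of $u$.
\begin{enumerate}[(T1)]
\item If $u$ is not a cut, then $o(u)$ carries the same rule. If $u$ is logical, its principal formula is a substitution instance of that of $o(u)$.
\item If $u$ and $v$ are compatible, so are $o(u)$ and $o(v)$.
\item If $u$ and $v$ are compatible logical nodes and $o(u)\prec_i o(v)$, then $u\prec_i v$.
\item For each finite experiment $e'$ on $d'$ with hole $h$, there is a finite experiment on $d$ with hole $o(h)$ whose outputs are origins of outputs of $e'$.
\end{enumerate}
\end{defn}

Consider a step $d\red d'$ at a node $c$. On each side of the step, the cone at $c$ consists of the displayed rules, which we call the \emph{pattern}, and of the displayed subderivations, which we call \emph{parameters}. Define $o$ as follows.
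\begin{itemize}
\item It is the identity outside the cone at $c$.
\item It sends a node in a copy of a parameter to the corresponding node of that parameter.
\item It sends a commuted rule $\rr$ to the rule $\rr$ of $d$.
\item It sends all other pattern nodes, which are cuts, to $c$. As an exception, the upper cut created by a $\otimes/\parr$ step is sent to the rule $\otimes$.
\end{itemize}
In particular, a rule consumed by a critical step can only be the origin of a cut.

\begin{lem}\label{lem:step}
The map $o$ is a tracking of $d'$ in $d$.
\end{lem}
\begin{proof}
(T1) is clear.

(T2). Distinct nodes have the same origin only if a rule $\with$ is commuted and they are the two copies of a duplicated node. They are then separated. Now suppose that $o(u)$ and $o(v)$ are separated by a node $z$; we show that $u$ and $v$ are separated. If $z$ is outside the cone at $c$, it also separates $u$ and $v$. If $z$ is in a parameter, then $u$ and $v$ lie either in the same copy of it, where the copy of $z$ separates them, or in different copies, which are separated. If $z$ is a commuted $\with$, the commuted rule separates $u$ and $v$. Finally, $z$ cannot be a consumed $\with$, since one premise of such a rule is erased.

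(T3). Every step preserves the way in which context formulas pass through the pattern. More precisely, take an occurrence in the conclusion of a surviving parameter, or the principal formula of a commuted rule. If in $d$ it descends through contexts to an occurrence at $c$, or to a minor formula of the commuted rule, then it does the same in $d'$. This proves (T3) unless $o(u)$ and $o(v)$ lie in the same parameter or both outside the cone. In the first case compatibility puts $u$ and $v$ in the same copy, and in the second nothing has changed.

(T4). Keep the labels of $e'$ at $c$ and outside the cone at $c$. If $c$ is not live, there is nothing more to do. So let $c$ be live.

Suppose first that $h$ is a pattern node. Then $o(h)$ is $c$ or a premise of $c$. If it is $c$, stop there. Otherwise visit both premises of $c$, label the cut formula at $o(h)$ by $\npt$ and the other by $\npt^\perp$, and stop. The other premise is dead, so we are done.

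Suppose now that $h$ is not a pattern node. Every pattern node of $d'$ other than $c$ is a cut and a premise of $c$. If such a cut is dead, we first extend the labelling to its premises. A positive context formula passes to one of them; label the cut formula of that premise by $\npt$, and the other cut formula by $\npt^\perp$. Both premises are then dead. After this preparation every visited cut of the pattern satisfies (E1) and (E2).

Copy the labelling of each visited parameter to $d$. At most one copy of each parameter is visited, by (E1). It remains to label the two cut formulas of $c$ in $d$.
\begin{itemize}
\item \emph{Axiom step.} The cut formula of the parameter keeps its label $q$, which is also the label of the corresponding formula at $c$. The formulas of the axiom get $q^\perp$ and $q$, so (E2) holds.
\item \emph{Other critical steps.} Use neutral points $p$ and $p^\perp$, choosing $p_i$ to be the label of the new cut formula of index $i$ on the side of $p$. In the step for $\oplus^i$, put $\dir p=i$. All other data of $p$ are arbitrary. Both consumed rules satisfy (E1) and (E3), and neither is an output.
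\item \emph{Commuting step with $\rr\ne\top$.} Use the labels of the unique visited copy of the cut. The rule $\rr$ has the same labels on its principal, minor or cut formulas as in $d'$. So it is either dead or satisfies (E1)--(E4), and it is an output only if it is one in $e'$.
\item \emph{Commuting step with $\rr=\top$.} Use $\npt$ on the side of $\top$, and $\npt^\perp$ on the erased side, which is then dead.
\end{itemize}
Finally, discard all nodes strictly above a dead node or strictly above $o(h)$. The result is a finite experiment as required.
\end{proof}

\begin{prop}\label{prop:tracking}
For each reduction sequence $(d_\alpha)_{\alpha<\lambda}$ there are trackings $o_{\alpha\beta}$ of $d_\beta$ in $d_\alpha$, for $\alpha\le\beta<\lambda$. They extend the maps of the single steps and satisfy $o_{\alpha\gamma}=o_{\alpha\beta}\circ o_{\beta\gamma}$.
\end{prop}
\begin{proof}
Use induction on $\beta$. Trackings compose, which settles the successor case. For a limit $\beta$, put $o_{\alpha\beta}(u)=o_{\alpha\gamma}(u)$, where $\gamma<\beta$ is so large that all steps between $\gamma$ and $\beta$ are deeper than $u$. This does not depend on $\gamma$. Each instance of (T1)--(T4) concerns only a finite part of $d_\beta$, and so follows from the same instance for large $\gamma<\beta$.
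\end{proof}

\subsection{Experiments from reduction sequences}

The next two lemmas deal with the two ways in which cut elimination might fail: by producing a bad branch, or by stalling.

\begin{lem}[Branches]\label{lem:branch}
Let $o$ be a tracking of $d'$ in $d$, and let $\br$ be a branch of $d'$. Then $d$ has an experiment whose outputs are origins of logical nodes of $\br$. If this experiment progresses, then $\br$ carries a good trace.
\end{lem}
\begin{proof}
Take the probe of Lemma~\ref{lem:probe} at each node of $\br$, and pull it back by (T4). The nodes of $\br$ are pairwise compatible, so the resulting holes are distinct by (T2). Lemma~\ref{lem:compact} gives the experiment.

If it progresses, there is a chain of outputs $u_0\prec_{i_0}u_1\prec_{i_1}\cdots$ such that $u_0$ has principal formula $N\vec t$, with $N$ a $\nu$-term, and $i_0i_1\cdots\in L(N)^\omega$. Write $u_j=o(v_j)$ with $v_j$ a logical node of $\br$. By (T3), $v_0\prec_{i_0}v_1\prec_{i_1}\cdots$. By (T1) and Lemma~\ref{lem:loops}(1), the principal formula of $v_0$ is headed by a $\nu$-term with the same loops as $N$. So this chain is a good trace on $\br$.
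\end{proof}

\begin{lem}[Stalling]\label{lem:stall}
Consider a reduction sequence from $d$, a stage $m$ and a node $u$ of $d_m$. Suppose that from stage $m$ on there is no step strictly below $u$, and there are infinitely many critical steps in the cluster of $u$. Then $d$ has an experiment whose outputs are images under $o_{0m}$ of nodes strictly below $u$.
\end{lem}
\begin{proof}
Let $\alpha_0<\alpha_1<\cdots$ be stages of such critical steps, and let $r_n$ be a node of $d_{\alpha_n}$ whose rule is consumed at stage $\alpha_n$. All nodes $v$ with $u\le v<r_n$ are cuts. So the outputs of the probe at $r_n$ lie strictly below $u$, where $o_{m\alpha_n}$ is the identity. Pull this probe back to $d$. By Lemma~\ref{lem:compact}, it suffices to show that the holes $o_{0\alpha_n}(r_n)$ are distinct.

Let $k<n$ and $r=o_{\alpha_k\alpha_n}(r_n)$. Since $r_n$ is not a cut, neither is its origin at stage $\alpha_k+1$. Since $r_k$ can only be the origin of a cut, $r\ne r_k$. Moreover $r\ge u$, and there are only cuts between $u$ and $r_k$, so $r$ and $r_k$ are not separated. By (T2), their origins in $d$ are distinct.
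\end{proof}

\section{Reducibility candidates}\label{sec:candidates}

\subsection{Interpretation}

\begin{defn}[Candidates]
A \emph{candidate} is a set of points containing all positive points and no negative point. The \emph{dual} of a candidate $S$ is $S^\perp=\{p\mid p^\perp\notin S\}$.
\end{defn}

A candidate is determined by its neutral members, and these may form any set. So the candidates form a complete lattice $\mathcal C$ under inclusion, on which $(\cdot)^\perp$ is an order-reversing involution.

Let $D_\iota$ be a singleton. Let $D_{(\tau_1,\dots,\tau_n)}$ be the set of all functions $D_{\tau_1}\times\dots\times D_{\tau_n}\to\mathcal C$, with the pointwise order and duality. An \emph{environment} $\rho$ assigns an element of $D_\tau$ to each variable of type $\tau$.

\begin{defn}[Interpretation]\label{def:interp}
Abstractions are interpreted by $\sem{\lambda\vec x\,\phi}\rho(\vec a)=\sem\phi\rho[\vec x\mapsto\vec a]$, and literals by
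\[
\sem{X\vec t}\rho=\rho(X)(\sem{\vec t}\rho),\qquad\sem{X^\perp\vec t}\rho=(\sem{X\vec t}\rho)^\perp .
\]
For the connectives and quantifiers, a neutral point $p$ belongs to
\begin{itemize}
\item $\sem\unit\rho$ and $\sem\top\rho$ always, and $\sem\bot\rho$ and $\sem\zero\rho$ never;
\item $\sem{\phi_0\otimes\phi_1}\rho$ iff $p_i\in\sem{\phi_i}\rho$ for both $i$;
\item $\sem{\phi_0\parr\phi_1}\rho$ iff $p_i\in\sem{\phi_i}\rho$ for some $i$;
\item $\sem{\phi_0\oplus\phi_1}\rho$, and likewise $\sem{\phi_0\with\phi_1}\rho$, iff $p_i\in\sem{\phi_i}\rho$ for $i=\dir p$;
\item $\sem{\forall x\,\phi}\rho$ iff $p_0\in\sem\phi\rho[x\mapsto a]$ for all $a$;
\item $\sem{\exists x\,\phi}\rho$ iff $p_0\in\sem\phi\rho[x\mapsto a]$ for some $a$.
\end{itemize}
For $K=\kappa X\lambda\vec x\,\phi$, let $F(R)(\vec a)$ be the candidate whose neutral members are those $p$ with $p_0\in\sem\phi\rho[X\mapsto R,\vec x\mapsto\vec a]$. Then $\sem K\rho$ is the least fixed point of $F$ if $\kappa=\mu$, and the greatest if $\kappa=\nu$. Finally, $\sem{K\vec t}\rho=\sem K\rho(\sem{\vec t}\rho)$.
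\end{defn}

The fixed points exist by the first point of the next lemma, which is proved together with the definition.

\begin{lem}\label{lem:sem}
\begin{enumerate}
\item If $X$ is positive in $\phi$, then $\sem\phi\rho[X\mapsto R]$ is monotone in $R$.
\item $\sem{\phi^\perp}\rho=(\sem\phi\rho)^\perp$.
\item $\sem{\phi[t/x]}\rho=\sem\phi\rho[x\mapsto\sem t\rho]$.
\end{enumerate}
\end{lem}
\begin{proof}
Point 1 is an induction on $\phi$. The values of arguments do not depend on $R$, and all clauses, including the formation of extremal fixed points, are monotone.

Point 2 is also an induction on $\phi$. Since $(p^\perp)_i=(p_i)^\perp$ and $\dir p^\perp=\dir p$, the clauses come in dual pairs. The operator of a negated fixed point term is $R\mapsto F(R^\perp)^\perp$, and duality exchanges its extremal fixed points with those of $F$.

Point 3 is an induction on the type of $x$, with a side induction on $\phi$. Point 2 is used for literals $x^\perp\vec s$.
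\end{proof}

\subsection{Ordinal annotations}

An \emph{annotation} $\phi^*$ of a formula $\phi$ attaches ordinals to some of its $\nu$-binders, none of which may lie inside an argument. An unannotated binder is regarded as $\nu^\infty$, where $\infty$ exceeds all ordinals. With $F$ as in Definition~\ref{def:interp}, the term $N^\alpha=\nu^\alpha X\lambda\vec x\,\phi$ is interpreted by
\begin{equation}\label{eq:approx}
R_\alpha=\bigwedge_{\beta<\alpha}F(R_\beta),
\end{equation}
where $\beta$ ranges over ordinals. By the Knaster--Tarski theorem, this equation also holds for $\alpha=\infty$, with $R_\infty$ the greatest fixed point. The $0$-components of $N^\alpha\vec t$ are the formulas $\phi[\vec t/\vec x][N^\beta/X]$ for ordinals $\beta<\alpha$.

Annotated formulas are never negated, and annotated terms are substituted only for positive variables. Under this convention Lemma~\ref{lem:loops} and points 1 and 3 of Lemma~\ref{lem:sem} hold with the same proofs. Since $R_\infty\le R_\alpha$, induction on $\phi$ gives
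\begin{equation}\label{eq:incl}
\sem\phi\rho\subseteq\sem{\phi^*}\rho .
\end{equation}

\subsection{Soundness}

\begin{thm}[Soundness]\label{thm:sound}
Every experiment without a hole has a branch of live nodes on which the labels of each good trace are eventually negative. In particular, every such experiment on a progressing derivation progresses.
\end{thm}
\begin{proof}
We build a branch of visited nodes. At each of its nodes we choose an environment $\rho$, and an annotation $\phi^*$ of each occurrence $\phi$, such that
\begin{equation}\label{eq:inv}
p\notin\sem{\phi^*}\rho\qquad\text{whenever $p$ is the label of $\phi$.}
\end{equation}
Negative labels satisfy this automatically, so it holds at the root. Positive labels never satisfy it, so a node satisfying \eqref{eq:inv} is live. Context formulas will keep their annotations, and $\rho$ will change only at eigenvariables. Suppose that we have reached $u$.

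The node $u$ is not an axiom. Otherwise \eqref{eq:incl} would give $p\notin\sem\phi\rho$ and $p^\perp\notin\sem{\phi^\perp}\rho$, contrary to Lemma~\ref{lem:sem}(2). If $u$ is a cut, the same lemma shows that one of the two unannotated cut formulas satisfies \eqref{eq:inv}, and we move to its premise. If $u$ is an output, we move to its live premise. The minor formulas there have negative labels, and we leave them unannotated.

Otherwise $u$ is logical with a neutral principal label $p$. By \eqref{eq:inv} its rule is not $\unit$ or $\top$. We choose a premise, and annotate its minor formulas as components of the annotated principal formula.
\begin{itemize}
\item For $\bot$, $\parr$, $\oplus^i$ and $\with$, take the unique visited premise. Then \eqref{eq:inv} follows from (E3) and Definition~\ref{def:interp}.
\item For $\otimes$, take a premise $i$ with $p_i\notin\sem{\phi_i^*}\rho$.
\item For $\forall$, some $a$ satisfies $p_0\notin\sem{\phi^*}\rho[x\mapsto a]$. Assign $a$ to the eigenvariable.
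\item For $\exists$, every $a$ satisfies $p_0\notin\sem{\phi^*}\rho[x\mapsto a]$. Take $a$ to be the value of the witness and apply Lemma~\ref{lem:sem}(3).
\item For $\mu$, use the fixed point equation and Lemma~\ref{lem:sem}(3).
\item For $\nu$, let the annotated principal formula be $N^\alpha\vec t$. By \eqref{eq:approx} there is $\beta<\alpha$ with $p\notin F(R_\beta)(\sem{\vec t}\rho)$. Take the component that contains $N^\beta$ in place of the bound variable.
\end{itemize}
This defines an infinite branch of live nodes.

Consider a good trace on this branch. By (E4), once its label is negative it stays negative. Suppose that its labels are all neutral. Some tail starts at an annotated formula $N^{\alpha_0}\vec t$ and reads infinitely many loops of $N$ in succession. After the first letter of the first loop, the annotated formula is $\chi[N^{\alpha_1}/X]$ with $\alpha_1<\alpha_0$, and the rest of the loop lies in $A_X(\chi)$. By Lemma~\ref{lem:loops}(3) and (2), the annotated formula at the end of the loop is $N^{\alpha_1}\vec s$. Repeating this gives $\alpha_0>\alpha_1>\alpha_2>\cdots$, which is impossible.

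If the derivation is progressing, the branch carries a good trace. A tail of that trace has negative labels, so all principal nodes of the tail are outputs.
\end{proof}

\section{Strong normalisation}\label{sec:sn}

\subsection{Encoding the exponentials}

Let $(\cdot)^\bullet$ be the translation that commutes with all constructors, except that, for a fresh $Z$,
\[
(\wn\phi)^\bullet=\mu Z\,(\phi^\bullet\oplus(\bot\oplus(Z\parr Z))),\qquad
(\oc\phi)^\bullet=\nu Z\,(\phi^\bullet\with(\unit\with(Z\otimes Z))).
\]
It preserves positivity and commutes with negation and substitution. On derivations, put
\begin{gather*}
\der(d)^\bullet=\mu(\oplus^0(d^\bullet)),\qquad
\wk(d)^\bullet=\mu(\oplus^1(\oplus^0(\bot(d^\bullet)))),\\
\ctr(d)^\bullet=\mu(\oplus^1(\oplus^1({\parr}(d^\bullet)))),
\end{gather*}
and let $\prom(d)^\bullet$ be the \emph{box} $B$ defined corecursively by
\[
B=\nu\bigl({\with}(d^\bullet,{\with}(\wk^*(\unit),\ctr^*({\otimes}(B,B))))\bigr).
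\]
In the box, $\wk^*$ and $\ctr^*$ stand for the translated rules, applied to the context in its given order. The \emph{skeleton} of $B$ consists of its nodes outside the copies of $d^\bullet$. All other rules are translated by themselves.

\begin{lem}\label{lem:translate}
\begin{enumerate}
\item A derivation $d$ is progressing iff $d^\bullet$ is.
\item For each reduction sequence $(d_\alpha)$, the derivations $d_\alpha^\bullet$ form a subsequence of a reduction sequence from $d_0^\bullet$. Each critical step in the cluster of the root is simulated by steps that include a critical step in the cluster of the root.
\end{enumerate}
\end{lem}
\begin{proof}
1. A branch of $d^\bullet$ either eventually stays in the skeleton of one box, or projects to a branch of $d$. Every branch of $d$ is such a projection. A branch of the first kind carries a good trace, which reads the loops $0110$ and $0111$ of $(\oc\phi)^\bullet$.

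On a branch of the second kind, traces project to traces. Every trace of the projected branch lifts: in the context of a box, the lift follows the copies that stay on the branch. If the projected address is infinite, the lifted address arises from it by replacing each letter read at an exponential formula by a word of $W=\{0110,0111\}^*\,00$. Since
\[
A_X((\oc\phi)^\bullet)=A_X((\wn\phi)^\bullet)=W\,A_X(\phi^\bullet),
\]
the loops of $N^\bullet$ are exactly the words obtained from loops of $N$ by these replacements. So a trace reads loops of a $\nu$-term $N$ forever iff its lift reads loops of $N^\bullet$ forever. The only other $\nu$-formulas in $d^\bullet$ translate formulas $\oc\phi$, and reading their loops forever confines the branch to one skeleton. Hence a branch of the second kind carries a good trace iff its projection does.

2. Consider first a step that does not take place above a promotion. If it involves no exponential rule, it is simulated by itself. Commuting $\der$, $\wk$ or $\ctr$ is simulated by commuting each rule of its translation.

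For a critical step on a box $B$, the critical steps for $\mu/\nu$ and $\oplus/\with$ select one of the three parts of $B$. For $\der$ this completes the simulation. For $\wk$ and $\ctr$, commute the rules $\wk^*$ or $\ctr^*$ of the selected part below the cut, and then make the critical step for $\unit/\bot$ or $\otimes/\parr$.

It remains to commute a promotion, that is, to reduce $\cut(B',B)$ where the cut formula is in the context of $B=\prom(d)^\bullet$. Commuting the first rule $\nu$ and the two rules $\with$ of $B$ leaves three cuts.
\begin{itemize}
\item The first is $\cut(B',d^\bullet)$.
\item In the second, commute the weakenings that precede the one on the cut formula, and simulate the critical step for $\wk$.
\item In the third, do the same for the contractions. Then commute the remaining contractions and the rule $\otimes$ below the two resulting cuts. This yields $\ctr^*({\otimes}(\cut(B',B),\cut(B',B)))$.
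\end{itemize}
Repeating this on the new cuts $\cut(B',B)$, in order of depth, converges to the box whose content is $\cut(B',d^\bullet)$. This is the translation of the reduct.

If the step takes place above promotions, its redex has countably many pairwise disjoint copies in the translation. Simulate it in each copy in turn, in order of depth. This again converges.

Finally, a step of depth $k$ is simulated by steps of depth at least $k$, and the part of $d^\bullet$ up to depth $k$ depends only on the part of $d$ up to depth $k$. So the concatenation of the simulations passes through $d^\bullet_\beta$ at each limit stage $\beta$ of the given sequence.
\end{proof}

\subsection{The main theorem}

\begin{thm}[Strong normalisation]\label{thm:main}
Let $d$ be a progressing derivation of $\muHLL$. In every reduction sequence from $d$, of any ordinal length:
\begin{enumerate}
\item every derivation is progressing;
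\item for each $k\in\omega$, only finitely many proper steps have level at most $k$.
\end{enumerate}
\end{thm}
\begin{proof}
We first prove point 1 together with the following claim:
\begin{itemize}
\item[$(*)$] only finitely many critical steps take place in the cluster of the root.
\end{itemize}
By Lemma~\ref{lem:translate}, for these two statements we may assume that $d$ is exponential-free. By Theorem~\ref{thm:sound}, every experiment on $d$ without a hole progresses. Point 1 now follows from Proposition~\ref{prop:tracking} and Lemma~\ref{lem:branch}. If $(*)$ failed, Lemma~\ref{lem:stall} applied to the root would give an experiment on $d$ with no outputs. Such an experiment cannot progress.

We prove point 2 by induction on $k$, for all progressing derivations of $\muHLL$ and all sequences at once. The steps of level $0$ are those in the cluster of the root, and by point 1 this cluster is finite at every stage. Suppose that there are infinitely many proper steps of level $0$, and consider the first $\omega$ of them. By $(*)$, all but finitely many are commuting steps. By Remark~\ref{rem:size}, each of these makes the cluster smaller. Between two consecutive ones the size is constant, also across limit stages, since a cluster of bounded size lies at bounded depth. This is a contradiction, and the case $k=0$ follows.

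For the induction step, the finitely many proper steps of level $0$ divide the sequence into finitely many segments. Within a segment, the cluster of the root is only permuted. The finitely many lowest rules that are not cuts therefore persist, at bounded depth, and the subderivation at each of their premises undergoes a reduction sequence of its own. These subderivations are progressing by point 1. A step whose level lies between $1$ and $k+1$ is a step of level at most $k$ in one of them. The induction hypothesis completes the proof.
\end{proof}

\begin{cor}[Cut elimination]\label{cor:main}
Let $d$ be a progressing derivation of $\muHLL$.
\begin{enumerate}
\item Every sequence of proper steps from $d$ converges, and the limit of every convergent reduction sequence from $d$ is progressing.
\item Every fair sequence from $d$ converges to a cut-free progressing derivation. There is such a sequence that uses no permutations.
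\end{enumerate}
\end{cor}
\begin{proof}
The depth of a step is at least its level, so Theorem~\ref{thm:main}(2) gives convergence in point 1. The limit of a convergent sequence can be appended to it, so it is progressing by Theorem~\ref{thm:main}(1).

For point 2, suppose that $u$ is a bottommost cut at all late stages. Its cluster is always finite, so fairness gives infinitely many proper steps in it. They all have the same level, contrary to Theorem~\ref{thm:main}(2). Now apply Lemma~\ref{lem:fair} and point 1.
\end{proof}

For $\muMALL$, the existence statement in point 2 already implies the cut elimination theorem of \cite{CL}.

\begin{rem}
If $d$ is finite and contains no fixed points, every sequence of proper steps from $d$ is finite. Indeed, an infinite one would have a progressing limit without fixed points. That limit would be finite, so the depth of the steps could not tend to infinity. Thus the theorem includes termination of proper cut reduction for ordinary higher-order linear logic; compare \cite{Girard87,PT} for second-order proof nets.
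\end{rem}

\section{An exact criterion}\label{sec:exact}

The proof of Theorem~\ref{thm:main} uses progressivity only through Theorem~\ref{thm:sound}. When the limit is cut-free, only some experiments are needed, and we now show that these are exactly the right ones. Throughout this section, derivations contain no axioms and no exponentials, and experiments have no hole unless stated otherwise.

\subsection{Observable progressivity}

An occurrence is \emph{external} if it is reached by ancestry from the conclusion of the derivation. A trace is external if its occurrences are, and a logical node is external if its principal formula is.

\begin{defn}[Observable progressivity]
An experiment is \emph{external} if all its outputs are external. A derivation is \emph{observably progressing} if every external experiment on it progresses. We write $\Obs$ for the class of these derivations.
\end{defn}

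By (E4), external occurrences at live nodes have negative labels. So in an external experiment, a live logical node is an output if it is external, and has a neutral principal label otherwise.

In the absence of axioms, the trackings of Proposition~\ref{prop:tracking} have one more property.
\begin{itemize}
\item[(T5)] A logical node $u$ is external iff $o(u)$ is, and $u\prec_i v$ implies $o(u)\prec_i o(v)$.
\end{itemize}
For a single step, the observation used to prove (T3) is now an equivalence, because only the axiom step turns a cut formula into a formula of the conclusion. The property passes to composites and limits as before.

\begin{thm}\label{thm:exact}
A derivation $d$ without axioms and exponentials is observably progressing if and only if every fair sequence from $d$ converges to a cut-free progressing derivation.
\end{thm}
\begin{proof}
Let $d\in\Obs$ and let $(d_n)$ be fair. Suppose that $u$ is a bottommost cut at all stages from $m$ on. The logical nodes strictly below $u$ are external, so their origins form a finite set $O$ of external nodes of $d$. We claim that $d$ has an experiment with outputs in $O$.

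If the cluster of $u$ is infinite at some stage $n\geq m$, take the probes at its nodes. These nodes are pairwise compatible, so the claim follows from (T2), (T4) and Lemma~\ref{lem:compact}. Otherwise fairness gives infinitely many proper steps in the cluster. By Remark~\ref{rem:size} infinitely many of them are critical, and the claim follows from Lemma~\ref{lem:stall}.

The experiment obtained is external and has finitely many outputs, which contradicts $d\in\Obs$. By Lemma~\ref{lem:fair}(2), the sequence therefore converges to a cut-free derivation $d'$. All logical nodes of $d'$ are external. So for each branch of $d'$, the experiment of Lemma~\ref{lem:branch} is external by (T5), and it progresses. Hence $d'$ is progressing.

Conversely, let $e_0$ be an external experiment on $d_0=d$ that does not progress. We build a fair sequence $(d_n)$ by the schedule of Lemma~\ref{lem:fair}(1), together with experiments $e_n$ on $d_n$. Each output of $e_{n+1}$ will have an output of $e_n$ as its origin, so all the $e_n$ are external by (T5).

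Suppose that it is the turn of a bottommost cut $u$ with a finite cluster. If $u$ is not live in $e_n$, make any proper step in the cluster and keep the experiment. If $u$ is live, choose a live cut $c$ in the cluster that has no live cut among its premises. Its live premises are logical. There are two cases.
\begin{itemize}
\item \emph{Some live premise of $c$ has its cut formula in the context.} Commute the rule of this premise. The rule keeps its principal label, the visited copy of the cut (if any) keeps the labels of the cut formulas, and the parameters keep their labellings.
\item \emph{The cut formula is principal in each live premise of $c$.} At least one premise is live, since dual labels cannot both be positive. Its principal formula is not external, so its label $p$ is neutral. Then the other premise is live too. Make the critical step, keeping the labellings of the surviving parameters. By (E3), the new cut formulas have dual labels $p_i$ and $p_i^\perp$. In the additive case the surviving premise of $\with$ is the visited one, as its index is $\dir p$.
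\end{itemize}
In both cases, discard the nodes strictly above dead nodes. This gives $e_{n+1}$.

Suppose that this fair sequence converges to a cut-free derivation $d'$. The labels at a settled node and at its premises never change. A live settled node is external, so it is an output and has a live premise. Starting from the root, we obtain a branch $\br$ of $d'$ each of whose nodes is an output of $e_n$ for all large $n$. The origins of these nodes are outputs of $e_0$. By (T5), (T1) and Lemma~\ref{lem:loops}(1), a good trace on $\br$ would give a good trace of $d$ with these origins as principal nodes. As $e_0$ does not progress, $d'$ is not progressing.
\end{proof}

\subsection{Comparison with external progressivity}

We recall the definitions of \cite{CL} for $\muMALL$. A \emph{thread} is the sequence of formulas, with their indices, of a trace with infinite address, repetitions due to contexts being omitted. A non-empty, topologically closed set $B$ of branches is \emph{internally closed} if it has the following property. Whenever a branch in $B$ carries a thread $\tau$ that starts at a cut formula, there are a branch in $B$ and a cut at which the two branches part, such that they carry $\tau$ and its dual from the two formulas of that cut.

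The class $\Ext$ of \emph{externally progressing} derivations consists of those in which every internally closed set has a branch with a good external trace. The class of $\omega$-normalisable derivations is written $\Nor$. It is shown in \cite{CL} that $\Ext\subseteq\Nor$.

\begin{prop}\label{prop:compare}
For $\muMALL$ we have $\Ext\subsetneq\Obs\subsetneq\Nor$.
\end{prop}
\begin{proof}
Let $d\in\Ext$ and let $e$ be an external experiment on $d$. The external experiments whose live nodes lie in a given set form a compact set, as in Lemma~\ref{lem:compact}. By Zorn's lemma there is an external experiment $e'$ whose set of live nodes is minimal and contained in that of $e$.

Fix a live cut of $e'$, whose cut formulas $\phi$ and $\phi^\perp$ have labels $q$ and $q^\perp$, and fix a word $w$. We claim that if an occurrence reached from $\phi$ by the address $w$ is principal at a live node, then so is an occurrence reached from $\phi^\perp$ by $w$.

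Suppose not. The label of the first occurrence is neutral. Change the sign of $q(w)$ to $+$ and that of $q^\perp(w)$ to $-$, propagate the change by (E1) and (E3), and discard the nodes strictly above dead nodes. Only the occurrences with address $w$ change sign. Those on the side of $\phi$ now lie at dead nodes, and those on the side of $\phi^\perp$ are not principal at any live node. The rules that act on shorter addresses have neutral principal labels, so (E4) does not apply to them. We obtain an external experiment with fewer live nodes, a contradiction.

Let $B$ be the set of branches all of whose nodes are live in $e'$. It is closed, and it is non-empty by Theorem~\ref{thm:sound}. Suppose that a branch in $B$ carries a trace with infinite address $a$ from a cut formula $\phi$. Consider the occurrences at live nodes that are reached from $\phi^\perp$ by a prefix of $a$. Each has at most one ancestor among them, because only one premise of a rule $\with$ is visited. By the claim, all prefixes of $a$ occur. So these occurrences form a trace with address $a$ on a branch in $B$, and its thread is the dual one.

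Thus $B$ is internally closed, and one of its branches carries a good external trace. The principal nodes of this trace are external and live in $e$, so they are outputs of $e$. This proves $\Ext\subseteq\Obs$. The inclusion $\Obs\subseteq\Nor$ follows from Theorem~\ref{thm:exact} and Lemma~\ref{lem:fair}(1).

To see that the first inclusion is strict, let $d'$ be a derivation of $\bot,\unit$ that consists entirely of cuts, and consider
\[
\cut\bigl(\oplus^0(\unit),{\with}(\bot(\unit),d')\bigr),
\]
with cut formulas $\unit\oplus\unit$ and $\bot\with\bot$. Every fair sequence erases $d'$ and ends in the rule $\unit$, so this derivation is in $\Obs$. A branch through $d'$ carries no thread, so it forms an internally closed set with no good trace.

For the second inclusion, cut the derivation of $\nu X\,X,\zero$ that applies $\nu$ forever against the derivation of $\top,\mu X\,X$ that applies $\mu$ forever. Always commuting $\nu$ gives a cut-free progressing limit, so the derivation is in $\Nor$. Always commuting $\mu$ is also fair, and gives a limit that is not progressing.
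\end{proof}

\section{Conclusions and future work}

Progressivity guarantees that cut reduction in higher-order linear logic with fixed points behaves well under every strategy: proper steps move upwards, and no limit loses progressivity. For $\muMALL$, observable progressivity is the weakest hypothesis under which all fair strategies succeed.

Some questions remain. Theorem~\ref{thm:exact} excludes axioms and exponentials. Axioms let traces bounce, and an extension to them should be compared with \cite{BDKS}. The theorem also does not characterise the larger class $\Nor$, where success depends on the strategy. Our positivity condition excludes recursion variables that occur in monotone argument positions, which would call for a finer notion of loop. Finally, we expect the linear translations used in \cite{Saurin} to carry Corollary~\ref{cor:main} over to higher-order intuitionistic and classical logic, but we have not worked out the details.

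\end{document}
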